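# Parameter estimation of compact binaries using the inspiral, the ringdown and the balance laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the masses of a black hole binary can be measured without a model of the merger. Earlier analyses of this problem leave the inspiral and ringdown masses unrelated, neglect the radiated mass, or relate them through fits to numerical relativity. We obtain the relation from the data. The radiated energy and angular momentum are quadratic functionals of the strain, and the inspiral fixes their normalization, so neither distance nor orientation is needed. For an arbitrary smooth quadrupolar merger in coloured Gaussian noise, we prove that the attainable information is the inspiral Fisher matrix plus an explicit matrix of rank two. We construct an estimator that reaches this bound at large signal-to-noise ratio. In an idealized equal-mass example, the resulting constraint on the total mass is about 3 to 7 times tighter than that from a ringdown with free spin and amplitude, even when the latter is granted an exact relation between initial and final mass.

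## 1. Introduction

Coalescing black hole binaries are the most common sources observed by ground-based interferometers. Their signals consist of an inspiral, a merger and a ringdown. The first and last stages can be computed by perturbative methods. The merger requires numerical relativity.

Luna and Sintes [1] asked how much the ringdown improves the measurement of the inspiral parameters when the merger is left unmodelled. They added the Fisher matrices of the two stages and found large gains for heavy systems. To connect the stages, they set the final mass equal to the initial mass and prescribed the ringdown efficiency. The first assumption is wrong by about 5% for equal masses [2], which causes a bias that does not decrease with the signal-to-noise ratio (SNR). The final spin had to be either fixed in advance, which they considered unrealistic, or left free, which usually costs accuracy.

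Later work has followed two routes. The first takes the merger from numerical relativity, through complete templates [3] or through fits for the remnant, as in the inspiral–merger–ringdown consistency test [4]. The second keeps the initial and final states independent, as proposed by Hughes and Menou [5] and applied in tests of the area theorem [6–8]. Its most developed versions share extrinsic parameters between the segments [9, 10]. On this route the final mass and spin are not used to constrain the initial masses.

Parts of the signal have also been represented by wavelets [11, 12], and unmodelled reconstructions have been used to measure radiated energy [13] and remnant spin [14]. The balance laws of general relativity have been used to check waveform models [15].

The aim of this paper is to use the balance laws as the link between inspiral and ringdown, with the fluxes estimated from the unmodelled merger. We determine how much information this link provides and show how to extract all of it. To our knowledge this has not been done before. The initial–final mass relation, the ringdown efficiency and the final spin are not assumed. In their place we assume that the merger signal is smooth and quadrupolar.

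Section 2 fixes the statistical notation and section 3 the class of noise spectra. Section 4 describes the signal and the balance laws. Section 5 contains the results and section 6 our conclusions. The appendices contain the derivatives and the proof of the main theorem.

## 2. Summary of parameter estimation

We set $G=c=1$ and $\tilde x(f)=\int e^{2\pi ift}x(t)\,dt$. The detector output is $s=h+n$, where $n$ is stationary Gaussian noise with zero mean and one-sided spectral density $\varepsilon^2S_n(f)$. The limit of large SNR is $\varepsilon\to0$. Define

$$
(u|v)=4\,\mathrm{Re}\int_0^\infty\frac{\tilde u^*\tilde v}{S_n}\,df,\qquad \|u\|^2=(u|u). \tag{1}
$$

The variables $(u|n)$ are Gaussian with covariance $\varepsilon^2(u|v)$. We quote SNRs and errors at $\varepsilon=1$.

Consider a smooth, one-to-one family $h_\theta$ on a closed ball, with the true $\theta$ in the interior and an invertible Fisher matrix $\Gamma_{ij}=(\partial_ih|\partial_jh)$. The maximum-likelihood estimate satisfies [16, 17]

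$$
\hat\theta^i-\theta^i=(\Gamma^{-1})^{ij}(\partial_jh|n)+O_P(\varepsilon^2). \tag{2}
$$

Here $O_P$ and $o_P$ denote orders in probability. As in any Fisher analysis, we restrict the parameters to a ball small enough for (2) to apply. We write $A\succeq B$ when $A-B$ is positive semidefinite.

## 3. Noise spectra of the interferometers

We divide the data at a fixed frequency $f_1$ above the seismic cutoff, for instance near the innermost stable circular orbit. The noise in the two bands is independent. We assume only that, for some $b\ge0$ and $C>0$,

$$
C^{-1}f^{2b}\le S_n(f)\le Cf^{2b}\qquad(f\ge f_1). \tag{3}
$$

White noise has $b=0$. The initial LIGO, advanced LIGO and VIRGO curves used in [1] all have $b=1$.

## 4. The gravitational-wave signal

### 4.1 The inspiral waveform

Below $f_1$ we use the same stationary phase waveform as [1]:

$$
\tilde h=\mathcal A f^{-7/6}e^{i\Psi(f)},\qquad \lambda=(\ln\mathcal A,\,t_c,\,\phi_c,\,\ln M,\,\ln\mathcal M). \tag{4}
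$$

Here $M$ is the total mass, $\mathcal M=M\eta^{3/5}$ is the chirp mass and $\eta$ is the symmetric mass ratio. All masses are redshifted, and formulas are continued smoothly across $\eta=1/4$. The phase $\Psi$ may be of any post-Newtonian order. The Fisher matrix and SNR of this band are $\Gamma_{\rm ins}$ and $\rho_{\rm ins}$.

Let $E(\lambda)$ and $J(\lambda)$ be the mass-energy and angular momentum of the binary when the wave frequency is $f_1$. They are known from post-Newtonian theory [18] and are given in appendix A.

### 4.2 The merger and ringdown waveform

Choose a time $t_1$ at which the wave frequency is still well below $f_1$, and a time $t_2$ in the ringdown. Switching the signal on smoothly just after $t_1$ does not change its spectrum above $f_1$ in the stationary phase approximation. We therefore describe the upper band by a function $g(t)$ that vanishes for $t\le t_1$ and obeys

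$$
g(t)=e^{-\gamma(t-t_2)}\left[\alpha_1\cos\omega(t-t_2)+\alpha_2\sin\omega(t-t_2)\right]\qquad(t\ge t_2). \tag{5}
$$

The amplitudes $\alpha_1,\alpha_2$ are free and not both zero. The frequency and damping rate are those of a Kerr black hole with mass $M_f$ and angular momentum $J_f=aM_f^2$:

$$
\omega=F(a)/M_f,\qquad \gamma=\omega/2Q(a),\qquad F'>0,\quad Q'>0.
$$

The ringdown parameters are $r=(M_f,J_f,\alpha_1,\alpha_2)$.

**On the interval $I=[t_1,t_2]$ the function $g$ is arbitrary**, apart from smoothness. Let $g_r$ be the expression (5) multiplied by a fixed smooth step that rises from 0 to 1 inside $I$. Then

$$
g=g_r+m,\qquad m\in\mathcal H_p=\{m:\ \operatorname{supp}m\subset I,\ \|m\|_p<\infty\}, \tag{6}
$$

where $\|m\|_p^2=\int(1+f^2)^p|\tilde m|^2df$ in a fixed unit of time. We require $p>b+5/2$. For the detectors of section 3, four square-integrable derivatives suffice.

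Some such condition is needed. A rapid oscillation of fixed energy has an SNR that vanishes as its frequency grows, so it could carry energy away unseen.

### 4.3 The balance laws

We assume that the radiation is carried by the $l=2$, $m=\pm2$ modes, rotating in the sense of the orbit. The same assumption underlies (4) and (5), and we extend it to the merger.

Let $H(t)$ be the $(2,2)$ mode multiplied by the distance, so that $\tilde H$ is supported at positive frequencies. The detector records $h=\mathrm{Re}(\kappa H)$, where the unknown complex constant $\kappa$ contains distance, sky position and orientation. The radiated fluxes are $|\dot H|^2/8\pi$ for energy and $\mathrm{Im}(H\dot H^*)/4\pi$ for angular momentum [19]. Since $\tilde h=\kappa\tilde H/2$ for $f>0$, Parseval's identity gives the spectra

$$
\frac{dE}{df}=\nu f^2|\tilde h|^2,\qquad \frac{dJ}{df}=\frac1{\pi f}\frac{dE}{df},\qquad \nu=\frac{2\pi}{|\kappa|^2}. \tag{7}
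$$

At low frequency $dE/df$ tends to the Newtonian spectrum $\frac13\pi^{2/3}\mathcal M^{5/3}f^{-1/3}$. Comparison with (4) yields

$$
\nu(\lambda)=\frac{\pi^{2/3}\mathcal M^{5/3}}{3\mathcal A^2}. \tag{8}
$$

Thus the inspiral calibrates the flux of the merger.

For $\alpha\in\{E,J\}$ define

$$
q_\alpha[g]=\int_{f_1}^\infty w_\alpha|\tilde g|^2df,\qquad w_E=f^2,\quad w_J=f/\pi .
$$

The energy and angular momentum radiated above $f_1$ are $E_{\rm rad}=\nu q_E$ and $J_{\rm rad}=\nu q_J$. The balance laws read

$$
c\equiv\begin{pmatrix}E(\lambda)-M_f-\nu(\lambda)\,q_E[g]\\ J(\lambda)-J_f-\nu(\lambda)\,q_J[g]\end{pmatrix}=0. \tag{9}
$$

Our **model** is the set of all $(\lambda,r,m)$ that satisfy (9), with signal (4) below $f_1$ and (6) above it. No other relation between the bands is imposed. All results below are statements about this model.

## 5. Parameter estimation using the inspiral, the ringdown and the balance laws

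### 5.1 The Fisher matrix

Inner products involving $g$ or $m$ are taken over $f>f_1$. Let $P$ be the orthogonal projector onto the closure of $\mathcal H_p$ in the norm (1). Applying $1-P$ removes everything that a merger could imitate, as in gating and inpainting [20]. With $\partial_k=\partial/\partial r^k$, set

$$
y_k=(1-P)\partial_kg_r,\qquad (\Gamma_{\rm rd})_{kl}=(y_k|y_l),\qquad \psi_k=\sum_l(\Gamma_{\rm rd}^{-1})_{kl}\,y_l . \tag{10}
$$

Appendix B.1 shows that $\Gamma_{\rm rd}$ is invertible. For any variation $\delta g=\sum_k\delta r^k\partial_kg_r+\delta m$ we have $(\psi_k|\delta g)=\delta r^k$.

The variation of $q_\alpha$ is $(\varphi_\alpha|\delta g)$, where

$$
\tilde\varphi_\alpha=\tfrac12w_\alpha S_n\tilde g,\qquad \|\varphi_\alpha\|^2=\int_{f_1}^\infty w_\alpha^2S_n|\tilde g|^2df\le C\|g\|_{b+2}^2 . \tag{11}
$$

Let $T$ be the closed space of all variations $\delta g$. Its orthogonal projector is $P_Tu=Pu+\sum_k(u|y_k)\psi_k$. Define

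$$
\chi_E=\psi_1+\nu P_T\varphi_E,\qquad \chi_J=\psi_2+\nu P_T\varphi_J,\qquad V_{\alpha\beta}=(\chi_\alpha|\chi_\beta), \tag{12}
$$

and the $2\times5$ matrix

$$
D=\frac{\partial}{\partial\lambda}\begin{pmatrix}E\\J\end{pmatrix}-\begin{pmatrix}E_{\rm rad}\\J_{\rm rad}\end{pmatrix}\frac{\partial\ln\nu}{\partial\lambda}. \tag{13}
$$

The linearized balance laws are then

$$
\delta c_\alpha=(D\,\delta\lambda)_\alpha-(\chi_\alpha|\delta g)=0. \tag{14}
$$

**Theorem.** *Assume (3) and $p>b+5/2$. At a point of the model where $\Gamma_{\rm ins}$ and $V$ are invertible, let*

$$
\boxed{\ \Gamma=\Gamma_{\rm ins}+D^{T}V^{-1}D\ } \tag{15}
$$

*(i) For every family of estimators $\lambda_\varepsilon$, every vector $u$ and every neighbourhood $\mathcal U$ of this point in the model,*

$$
\liminf_{\varepsilon\to0}\ \varepsilon^{-2}\sup_{\mathcal U}\ \mathbb E\,[u\cdot(\lambda_\varepsilon-\lambda)]^2\ \ge\ u^T\Gamma^{-1}u .
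$$

*(ii) The estimator $\lambda_*$ of section 5.2 attains this bound in the sense that $(\lambda_*-\lambda)/\varepsilon$ converges in distribution to $\mathcal N(0,\Gamma^{-1})$. This also holds along any sequence of true signals in the model that converges to the given point.*

Neighbourhoods and convergence refer to the norm $\|\cdot\|_p$ for $m$. The proof is in appendix B. It uses only that the inspiral waveform, $E$, $J$ and $\nu$ are smooth in $\lambda$, so it also covers aligned spins and amplitude corrections.

Without (9) the likelihood factorizes and the information on $\lambda$ is exactly $\Gamma_{\rm ins}$. The second term of (15) is therefore the gain over an analysis with independent initial and final states.

### 5.2 The estimator

On $\mathcal H_p$ the inner product (1) is compact relative to the Sobolev product. Hence there is a basis $e_j$, orthogonal in both products, with $\|e_j\|=1$ and $\|e_j\|_p=\mu_j$ nondecreasing. Let $N$ be the number of $\mu_j\le1/\varepsilon$, and let $\Pi u=\sum_{j\le N}(e_j|u)e_j$.

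1. Obtain $\hat\lambda$ by maximum likelihood from the data below $f_1$.
2. Obtain $\hat r$ by maximum likelihood from the data $(1-P)s$ above $f_1$.
3. Reconstruct the signal and estimate the fluxes by
$$
\hat g=g_{\hat r}+\Pi(s-g_{\hat r}),\qquad \hat q_\alpha=q_\alpha[\hat g]-\varepsilon^2\sum_{j\le N}q_\alpha[e_j]. \tag{16}
$$
4. Evaluate (9) at $(\hat\lambda,\hat r,\hat q)$ to obtain $\hat c$, and set
$$
\lambda_*=\hat\lambda-\Sigma D^T(D\Sigma D^T+V)^{-1}\hat c,\qquad \Sigma=\Gamma_{\rm ins}^{-1}, \tag{17}
$$
with the matrices evaluated at the estimates.

Truncation followed by subtraction of the noise contribution, as in (16), is a standard way to estimate quadratic functionals [21, 22]. What we need in addition is its joint behaviour with the ringdown fit.

The proof also shows that $\varepsilon^{-2}\hat c^T(D\Sigma D^T+V)^{-1}\hat c$ tends to a $\chi^2$ variable with two degrees of freedom. This gives an inspiral–ringdown consistency test that needs no remnant fits.

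### 5.3 Errors in the masses

Let $\Gamma^{\rm m}$ and $\Gamma^{\rm m}_{\rm ins}$ be the information matrices for $(\ln M,\ln\mathcal M)$ after marginalizing over the other parameters in (4). Let $D_{\rm m}$ be the corresponding $2\times2$ block of $D$. Define

$$
k=\frac{aF'}{F},\qquad \Omega_*=\frac{F'/F}{(1+2k)M_f},\qquad v^T=(1,-\Omega_*)\,D_{\rm m}. \tag{18}
$$

Let $\sigma_{\ln\omega}$ be the fractional error in the ringdown frequency given by $\Gamma_{\rm rd}$. Finally, let $d\rho^2/df=4|\tilde g|^2/S_n$, and let $\rho_{\rm post}^2$ be its integral over $f>f_1$.

**Corollary.** *For the waveform (4),*

$$
\Gamma^{\rm m}=\Gamma^{\rm m}_{\rm ins}+D_{\rm m}^TW^{-1}D_{\rm m},\qquad W=V+\frac{4}{\rho_{\rm ins}^2}\begin{pmatrix}E_{\rm rad}\\J_{\rm rad}\end{pmatrix}\begin{pmatrix}E_{\rm rad}&J_{\rm rad}\end{pmatrix}. \tag{19}
$$

*In particular $\Gamma^{\rm m}\succeq\Gamma^{\rm m}_{\rm ins}+vv^T/\sigma^2$, where*

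$$
\sigma^2=\left(\frac{M_f\,\sigma_{\ln\omega}}{1+2k}+\sigma_{\rm flux}\right)^2+\frac{4(E_{\rm rad}-\Omega_*J_{\rm rad})^2}{\rho_{\rm ins}^2}, \tag{20}
$$

$$
\sigma_{\rm flux}^2=4\int_{f_1}^\infty\left(1-\frac{\Omega_*}{\pi f}\right)^2\frac{(dE/df)^2}{d\rho^2/df}\,df. \tag{21}
$$

*Proof.* In $\Gamma_{\rm ins}$ the parameter $\ln\mathcal A$ is uncorrelated with the others and has information $\rho_{\rm ins}^2$. Its column in $D$ is $2(E_{\rm rad},J_{\rm rad})^T$, and the columns of $t_c$ and $\phi_c$ vanish. Minimizing the quadratic form (15) over these three parameters gives (19).

For $z=(1,-\Omega_*)^T$, the Cauchy–Schwarz inequality gives $W^{-1}\succeq zz^T/(z^TWz)$. It remains to bound $z^TVz=\|\chi_E-\Omega_*\chi_J\|^2$. Differentiating $\omega=F(J_f/M_f^2)/M_f$ gives

$$
\delta M_f-\Omega_*\,\delta J_f=-\frac{M_f}{1+2k}\,\delta\ln\omega .
$$

Hence $\|\psi_1-\Omega_*\psi_2\|=M_f\sigma_{\ln\omega}/(1+2k)$. By (7) and (11), $\nu\|\varphi_E-\Omega_*\varphi_J\|=\sigma_{\rm flux}$. The triangle inequality and $\|P_T\|\le1$ complete the proof. ∎

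Two consequences follow.

First, **the error in the damping time does not appear in (20)**. With a free final spin, $M_f$ can be separated from $a$ only through the damping time, which is poorly measured. The angular momentum balance removes this step. The flux that remains to be measured, $E_{\rm rad}-\Omega_*J_{\rm rad}$, is only a few per cent of $M$.

Second, **both masses are measured however few cycles the inspiral contains**. If $D_{\rm m}$ is invertible, (19) bounds the mass covariance by $D_{\rm m}^{-1}WD_{\rm m}^{-T}$, which does not involve $\Gamma^{\rm m}_{\rm ins}$. At Newtonian order $\det D_{\rm m}=\frac53MJ_f\neq0$ (appendix A).

### 5.4 An equal-mass example

This subsection evaluates (20) by hand under simplifying assumptions. It illustrates the size of the gain and is not part of the theorem.

Take $M=1$, $\eta=1/4$ and $\Omega_1\equiv\pi f_1=6^{-3/2}$. For the true remnant take $M_f=0.952$ and $a=0.686$ [2]. The estimator is not given these values. With the fits $F=1-0.63(1-a)^{3/10}$ and $Q=2(1-a)^{-9/20}$ [23] used in [1], and with appendix A,

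$$
Q=3.37,\quad k=0.526,\quad \Omega_*=0.392,\quad E_{\rm rad}=0.0315,\quad J_{\rm rad}=0.195,\quad v=(0.935,\,-0.483).
$$

Suppose that the noise above $f_1$ is white. With $\Omega=\pi f$, equation (21) becomes

$$
\sigma_{\rm flux}^2=\frac{4}{\rho_{\rm post}^2}\int\Omega^{-2}dE\int(\Omega-\Omega_*)^2dE\ \le\ \frac{4}{\rho_{\rm post}^2}\,\frac{J_{\rm rad}}{\Omega_1}\,(\Omega_*-\Omega_1)^2E_{\rm rad}. \tag{22}
$$

The inequality holds for every spectrum whose energy-weighted rms distance from $\Omega_*$ is at most $\Omega_*-\Omega_1$. For example, it holds if the energy above about 2.4 times the ringdown frequency is negligible. It gives $\sigma_{\rm flux}\le0.195/\rho_{\rm post}$, whatever the shape of the merger.

For the ringdown, of SNR $\rho_{\rm rd}$, we use the narrow-band approximation and neglect the effect of the cut at $f_1$. With free amplitude and phase, the information on each of $\omega$ and $\gamma$ is $\rho_{\rm rd}^2$ times the variance of $t$ under the weight $e^{-2\gamma t}$. The errors are therefore uncorrelated, with $\sigma_{\ln\omega}=1/(Q\rho_{\rm rd})$ and $\sigma_{\ln\gamma}=2/\rho_{\rm rd}$. Thus

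$$
\sigma^2\lesssim\left(\frac{0.138}{\rho_{\rm rd}}+\frac{0.195}{\rho_{\rm post}}\right)^2+\left(\frac{0.090}{\rho_{\rm ins}}\right)^2. \tag{23}
$$

Compare this with the link $M_f=M$ of [1], granted to be exact, with free spin and ringdown amplitude. There $\delta\ln M_f=(\beta-1)\,\delta\ln\omega-\beta\,\delta\ln\gamma$, where $\beta=F'Q/(FQ')=0.535$. The same ringdown errors give $\Delta M/M=1.08/\rho_{\rm rd}$.

Table 1 shows the comparison when the chirp mass is well determined. In that case $\Delta\eta/\eta=\frac53\Delta M/M$.

**Table 1.** Error in the total mass at fixed chirp mass, from the added information alone. The information $\Gamma^{\rm m}_{\rm ins}$ is common to both analyses and is not included.

| $\rho_{\rm ins}=\rho_{\rm post}$ | $\rho_{\rm rd}\Delta M/M$, free spin | $\rho_{\rm rd}\Delta M/M$, from (23) | Ratio |
|---|---|---|---|
| $\rho_{\rm rd}$ | 1.08 | 0.37 | 2.9 |
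| $3\rho_{\rm rd}$ | 1.08 | 0.22 | 4.9 |
| $\gg\rho_{\rm rd}$ | 1.08 | 0.15 | 7.3 |

In reality the link $M_f=M$ is not exact. When it dominates the measurement, it biases $\eta$ by about 8% at fixed chirp mass. The balance laws have no such term.

### 5.5 Systematic errors

Suppose that (9) holds with $c=\varepsilon\Delta$ instead of $c=0$, because of neglected multipoles or post-Newtonian terms. The proof in appendix B.3 is unchanged except that $\hat c/\varepsilon$ acquires the limiting mean $\Delta$. By (17), $\lambda_*$ is shifted by $-\varepsilon\,\Gamma^{-1}D^TV^{-1}\Delta$. Since $\Gamma\succeq D^TV^{-1}D$, the Cauchy–Schwarz inequality bounds the shift of every linear combination of parameters by $(\Delta^TV^{-1}\Delta)^{1/2}$ standard deviations.

In the example, missing 2% of both fluxes changes $c_E-\Omega_*c_J$ by $0.001$. A 1% error in $J(\lambda)$ changes it by $0.003$. These should be compared with $\sigma\approx0.2/\rho_{\rm rd}$. An application to data should use the highest available post-Newtonian order. It should also include the amplitude corrections to (4), because $\mathcal A$ calibrates the fluxes.

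## 6. Conclusions

Energy and angular momentum balance connect the inspiral to the ringdown without a merger template or a remnant fit. Equation (15) gives the resulting information for an arbitrary smooth quadrupolar merger, and the estimator (17) attains it. Within the model, no analysis can do better at large SNR.

Compared with analyses that keep the initial and final states independent, we gain two constraints on the initial masses. Compared with [1], we remove the assumptions on the final mass and ringdown efficiency. We also use the precision of the ringdown frequency without fixing the final spin.

The result has limits. It is asymptotic in the SNR, and it retains the stationary phase division of the signal. It assumes quadrupolar radiation, so it is best suited to comparable masses without precession. We do not claim to improve on complete numerical-relativity templates, which assume the merger waveform. We have not tested the estimator on simulated or real data. Such tests, and the inclusion of higher multipoles with a detector network, are the natural next steps.

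## Appendix A. The derivatives of the balance laws

Let $x=(M\Omega_1)^{2/3}$, $E_N=\frac12\mathcal M^{5/3}\Omega_1^{2/3}$ and $J_N=\mathcal M^{5/3}\Omega_1^{-1/3}$. For non-spinning bodies at second post-Newtonian order [18],

$$
E=M-E_N(1+e),\qquad J=J_N(1+j),
$$

$$
e=-\left(\tfrac34+\tfrac{\eta}{12}\right)x-j_2x^2,\qquad j=\left(\tfrac32+\tfrac\eta6\right)x+j_2x^2,\qquad j_2=\tfrac{27}8-\tfrac{19}8\eta+\tfrac1{24}\eta^2 .
$$

On functions of $(x,\eta)$, the derivative with respect to $\ln M$ at fixed $\mathcal M$ is $L=\frac23x\partial_x-\frac53\eta\partial_\eta$. The derivative with respect to $\ln\mathcal M$ at fixed $M$ is $\frac53\eta\partial_\eta$. Using (8), (9) and (13),

$$
D_{\rm m}=\begin{pmatrix}M-E_N\,Le&\frac53\left(M_f-M-E_N\,\eta\partial_\eta e\right)\\ J_N\,Lj&\frac53\left(J_f+J_N\,\eta\partial_\eta j\right)\end{pmatrix}.
$$

Setting $e=j=0$ gives $\det D_{\rm m}=\frac53MJ_f$.

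In the example $x=1/6$, so $E=0.9835$ and $J=0.8171$. The derivatives are $Le=-0.210$, $Lj=0.290$, $\eta\partial_\eta e=0.0129$ and $\eta\partial_\eta j=-0.0094$. Hence

$$
D_{\rm m}=\begin{pmatrix}1.004&-0.080\\0.178&1.027\end{pmatrix}.
$$

## Appendix B. Proof of the theorem

Constants $C$ are independent of $\varepsilon$.

### B.1 Preliminary facts

**Equivalence of norms.** For real $u$ supported in $I$,

$$
C^{-1}\|u\|_{-b}\le\|u\|\le C\|u\|_{-b}. \tag{B1}
$$

The upper bound follows from (3). If the lower bound failed, there would be $u_j$ with $\|u_j\|_{-b}=1$ and $\|u_j\|\to0$.

Choose a smooth, compactly supported $\zeta$ equal to 1 near $I$. Then $\tilde u_j(f)=\int u_j\,\zeta e^{2\pi ift}dt$ is entire, and it is bounded uniformly in $j$ on compact sets of complex $f$. By Montel's theorem a subsequence converges locally uniformly. The limit vanishes for $f>f_1$, and hence identically.

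The contribution of $|f|\le f_1$ to $\|u_j\|_{-b}$ thus tends to zero along this subsequence. By (3), so does the contribution of $|f|>f_1$. This is a contradiction.

**Invertibility of $\Gamma_{\rm rd}$.** Suppose $\sum_k\xi^ky_k=0$. By (B1), $\sum_k\xi^k\partial_kg_r$ has the same spectrum above $f_1$ as some distribution supported in $I$. Their difference is band-limited, hence analytic. It vanishes for $t<t_1$, so it is zero.

Therefore $\sum_k\xi^k\partial_kg_r=0$ for $t>t_2$. The four derivatives of (5) are linearly independent there, because $(\alpha_1,\alpha_2)\ne0$ and $Q'\neq0$. Hence $\xi=0$.

**Size of $N$.** For functions supported in $I$, the Sobolev norms are equivalent to those defined by Fourier series on a longer interval. If the lowest $j$ Fourier coefficients of $u$ vanish, (B1) gives $\|u\|\le Cj^{-p-b}\|u\|_p$. The min–max principle then gives $\mu_j\ge j^{p+b}/C$, so

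$$
N\le C\varepsilon^{-1/(p+b)}. \tag{B2}
$$

Since the $e_j$ span a dense subspace of $\mathcal H_p$, we also have $\Pi\to P$ strongly as $\varepsilon\to0$.

**Interpolation.** For $-b\le\ell\le p$ put $\tau=(\ell+b)/(p+b)$. Hölder's inequality and (B1) give $\|u\|_\ell\le C\|u\|_p^\tau\|u\|^{1-\tau}$ on $\mathcal H_p$.

By the definition of $N$, we have $\|\Pi u\|_p\le\varepsilon^{-1}\|\Pi u\|$ for any $u$, and $\|(1-\Pi)m\|\le\varepsilon\|m\|_p$ for $m\in\mathcal H_p$. Also $\|(1-\Pi)m\|_p\le\|m\|_p$. Therefore

$$
\|\Pi u\|_\ell\le C\varepsilon^{-\tau}\|\Pi u\|,\qquad \|(1-\Pi)m\|_\ell\le C\varepsilon^{1-\tau}\|m\|_p. \tag{B3}
$$

Write $\vartheta=(b+1)/(p+b)$. Then $\tau=\vartheta$ for $\ell=1$, and $\tau=2\vartheta$ for $\ell=b+2$. By (B2) and the assumption on $p$,

$$
\delta_\varepsilon\equiv\varepsilon^{1-2\vartheta}N^{1/2}\le C\varepsilon^{(p-b-5/2)/(p+b)}\to0. \tag{B4}
$$

### B.2 The lower bound

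Let $(\lambda_0,r_0,m_0)$ be the given point. The vectors $u^0_\beta=\sum_\alpha\chi_\alpha(V^{-1})_{\alpha\beta}$ lie in $T$. They satisfy $(\chi_\alpha|u^0_\beta)=\delta_{\alpha\beta}$ and have Gram matrix $V^{-1}$.

Approximate them by vectors $u_\beta=\xi_\beta\cdot\partial g_r+m_\beta$ with $m_\beta\in\mathcal H_p$. After a linear recombination close to the identity, $(\chi_\alpha|u_\beta)=\delta_{\alpha\beta}$ still holds. The Gram matrix $U$ of the $u_\beta$ can be made arbitrarily close to $V^{-1}$.

Consider the signals

$$
r=r_0+\sum_\beta\theta^\beta\xi_\beta,\qquad m=m_0+\sum_\beta\theta^\beta m_\beta,\qquad \theta\in\mathbb R^2 .
$$

By (14), $\partial c/\partial\theta=-1$ and $\partial c/\partial\lambda=D$ at the given point. The implicit function theorem gives a smooth solution $\theta(\lambda)$ of $c=0$, with $\partial\theta/\partial\lambda=D$ at $\lambda_0$. This is a family inside the model, parametrized by $\lambda$. Its Fisher matrix at $\lambda_0$ is $\Gamma'=\Gamma_{\rm ins}+D^TUD$.

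For $u\neq0$, restrict the family to $\lambda=\lambda_0+t\,\Gamma'^{-1}u$ and put $K=u^T\Gamma'^{-1}u$. Then $d(u\cdot\lambda)/dt=K$. The information on $t$ is $\varepsilon^{-2}i(t)$, with $i$ continuous and $i(0)=K$.

Take a smooth prior on $t$ with finite Fisher information $i_0$, supported on an interval small enough to lie in $\mathcal U$. The van Trees inequality [24] states that the prior-averaged squared error of any estimator of $u\cdot\lambda$ is at least

$$
\frac{K^2}{\varepsilon^{-2}\langle i\rangle+i_0},
$$

where $\langle i\rangle$ is the prior average of $i(t)$. Divide by $\varepsilon^2$ and let $\varepsilon\to0$. Then shrink the support of the prior, and finally let $U\to V^{-1}$. This proves (i).

### B.3 Attainment

The data $(1-P)s$ have mean $(1-P)g_r$, whatever $m$ is. By (2) and (10),

$$
\hat r^k-r^k=(\psi_k|n)+O_P(\varepsilon^2). \tag{B5}
$$

From (16), $\hat g-g=d_1+d_2+d_3$, with

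$$
d_1=(1-\Pi)(g_{\hat r}-g_r),\qquad d_2=-(1-\Pi)m,\qquad d_3=\Pi n .
$$

Drop the index $\alpha$. Since $q$ is quadratic,

$$
\hat q-q[g]=(\varphi|d_1+d_2+d_3)+\Big\{q[d_1+d_2+d_3]-\varepsilon^2\sum_{j\le N}q[e_j]\Big\}. \tag{B6}
$$

**The linear term.** Using (B5) and $\Pi\to P$,

$$
\begin{aligned}
(\varphi|d_1)&=\sum_k(\varphi|y_k)(\psi_k|n)+o_P(\varepsilon),\\
|(\varphi|d_2)|&\le\|(P-\Pi)\varphi\|\,\varepsilon\|m\|_p=o(\varepsilon),\\
(\varphi|d_3)&=(P\varphi|n)+o_P(\varepsilon).
\end{aligned}
$$

The sum is $(P_T\varphi|n)+o_P(\varepsilon)$.

**The quadratic term.** The bilinear form $B$ associated with $q$ obeys $|B(u,u')|\le C\|u\|_1\|u'\|_1$. The map $r\mapsto g_r$ is smooth in every Sobolev norm, and $\|\Pi n\|=O_P(\varepsilon N^{1/2})$. So (B3) gives

$$
\|d_1+d_2\|_1=O_P(\varepsilon^{1-\vartheta}),\qquad \|d_3\|_1=O_P(\varepsilon^{1-\vartheta}N^{1/2}).
$$

Hence $q[d_1+d_2]$ and $B(d_1+d_2,d_3)$ are both $O_P(\varepsilon\delta_\varepsilon)$.

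Let $B_N$ be the $N\times N$ matrix with entries $B(e_i,e_j)$. By (B3) its operator norm is at most $C\varepsilon^{-2\vartheta}$. The variable $q[d_3]-\varepsilon^2\operatorname{tr}B_N$ has mean zero and variance

$$
2\varepsilon^4\operatorname{tr}B_N^2\le CN\varepsilon^{4-4\vartheta}=C\varepsilon^2\delta_\varepsilon^2 .
$$

By (B4), the braces in (B6) are $o_P(\varepsilon)$. We conclude that

$$
\hat q_\alpha-q_\alpha[g]=(P_T\varphi_\alpha|n)+o_P(\varepsilon). \tag{B7}
$$

**The estimated matrices.** Applying (B3) with $\ell=b+2$ gives $\|\hat g-g\|_{b+2}=O_P(\delta_\varepsilon)$. By (11), the estimated $\varphi_\alpha$ converge in the norm (1). Since $\hat\lambda$, $\hat r$ and $\hat q$ are consistent, so are the estimates of $\Sigma$, $D$ and $V$.

**The final estimate.** Expanding (9) about the true values and using (B5) and (B7),

$$
\hat c_\alpha=[D(\hat\lambda-\lambda)]_\alpha-(\chi_\alpha|n)+o_P(\varepsilon).
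$$

The first two terms involve disjoint frequency bands, so they are independent. By (2), the pair $(\hat\lambda-\lambda,\hat c)/\varepsilon$ is asymptotically Gaussian with mean zero. Its covariance blocks are $\Sigma$, $\Sigma D^T$ and $D\Sigma D^T+V$. This proves the $\chi^2$ statement of section 5.2.

By (17), $(\lambda_*-\lambda)/\varepsilon$ is asymptotically Gaussian with mean zero and covariance

$$
\Sigma-\Sigma D^T(D\Sigma D^T+V)^{-1}D\Sigma=(\Gamma_{\rm ins}+D^TV^{-1}D)^{-1},
$$

where the equality is the Woodbury identity.

Along a convergent sequence of true signals, $\|m\|_p$ stays bounded and the vectors $\varphi_\alpha$ and $\partial_kg_r$ stay in compact sets. The convergence $\Pi\to P$ is uniform on such sets, and (2) is locally uniform. All the estimates above therefore hold along the sequence. This proves (ii). ∎
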